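# Nonlinear rigidity of shallow thin domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the geometric rigidity estimate of Friesecke, James and Müller on clamped thin domains of thickness $h$ and width $\epsilon\in[h,1]$. Avetisyan, Harutyunyan and Hovsepyan found the optimal constants in its linearization. We prove the nonlinear estimate with the same constants for every mid-surface when $\epsilon\le\sqrt h$, for parabolic mid-surfaces for all $\epsilon$, and for hyperbolic ones when $\epsilon\le\epsilon_0$. In particular, the nonlinear exponent of a clamped parabolic patch is exactly $3/2$; the best earlier bound was $15/8$. For elliptic mid-surfaces the conjectured agreement of the two constants is false: the linear constant $h^{-1}$ remains valid exactly up to energies of order $h^4$. A construction with polygonal creases shows that, in a range of widths, elliptic domains are the least rigid of the three types, although they are the most rigid in the linear theory.

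## 1 Introduction

Let $S\subset\mathbb R^3$ be a compact surface with unit normal $n$, and let $h>0$ be small. By a thin domain around $S$ we mean a set $\Omega=\{x+tn(x): x\in S,\ -g_1(x)<t<g_2(x)\}$, where
$$h\le g_1,g_2\le c_1h,\qquad |\nabla g_1|+|\nabla g_2|\le c_2h. \tag{1.1}$$
Consider displacements $u\in H^1(\Omega,\mathbb R^3)$ that vanish on the thin edge of $\Omega$. The linear rigidity of $\Omega$ is measured by the best constant $\mathcal K$ in Korn's first inequality
$$\|\nabla u\|_{L^2(\Omega)}^2\le \mathcal K\,\|e(u)\|^2_{L^2(\Omega)},\qquad e(u)=\tfrac12(\nabla u+\nabla u^T). \tag{1.2}$$
The nonlinear rigidity is measured by the best constant $\mathcal R$ in the estimate of Friesecke, James and Müller [7, 8],
$$\|\nabla u\|_{L^2(\Omega)}^2\le \mathcal R\,\mathcal D(u),\qquad \mathcal D(u)=\int_\Omega \operatorname{dist}^2(I+\nabla u,SO(3)). \tag{1.3}$$
Since $s^{-2}\mathcal D(su)\to\|e(u)\|^2$ as $s\to0$, one always has $\mathcal K\le\mathcal R$.

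For a fixed mid-surface, $\mathcal K$ scales like $h^{-3/2}$, $h^{-4/3}$ and $h^{-1}$ in the parabolic, hyperbolic and elliptic cases [9, 10, 19]. Avetisyan, Harutyunyan and Hovsepyan [1] treated shallow domains, whose mid-surface is a strip of width $\epsilon$. They obtained $\mathcal K\sim\epsilon^2h^{-2}$ for $\epsilon\le\sqrt h$, and the three scalings $\epsilon h^{-3/2}$, $\epsilon^{2/3}h^{-4/3}$, $h^{-1}$ for $\epsilon\ge\sqrt h$.

Harutyunyan conjectured that $\mathcal R$ scales like $\mathcal K$ [10, 11]. The closest results are due to Chen and Yao and concern a fixed mid-surface.

- In [2] they prove $\mathcal R\le C_\nu h^{-15/8-\nu}$ for parabolic shells and every $\nu>0$. They also show that a bound $\mathcal K\le Ch^{-\tau}$ carries over to displacements with $\mathcal D(u)\le h^{\tau+3+\nu}$.
- In [3] they prove $\mathcal R\le Ch^{-4/3}$ for hyperbolic patches carrying a positive self-stress, which include minimal and ruled ones.

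We upgrade the theorems of [1] to the nonlinear setting, and show that in the elliptic case this is possible only at low energy. With $\Lambda=\epsilon^2/h\ge1$, the outcome is as follows.

| Gaussian curvature | $h\mathcal K$ | $h\mathcal R$ |
|---|---|---|
| $K_G<0$ | $\sim\Lambda^{1/3}$ | $\sim\Lambda^{1/3}$ for $\epsilon\le\epsilon_0$ |
| $K_G=0$ | $\sim\Lambda^{1/2}$ | $\sim\Lambda^{1/2}$ |
| $K_G>0$ | $\sim1$ | $\ge c\Lambda^{1/2}$, and $\ge c_\nu\Lambda^{2/3-\nu}$ for $\epsilon\le h^{5/16}$ |

Two questions are not settled here. We do not determine $\mathcal R$ in the elliptic case, where our upper bound is $h\mathcal R\le C\Lambda$. For hyperbolic patches of width $\epsilon>\epsilon_0$ without a positive self-stress, we obtain the sharp constant only for $\mathcal D(u)\le Ch^{11/3}$.

## 2 Main results

Let $Q$ be a closed rectangle containing $[0,1]^2$ in its interior, and let $r=r(\theta,z)$ be a $C^3$ embedding of $Q$ into $\mathbb R^3$. Denote the second fundamental form by $b_{ij}=\partial_i\partial_jr\cdot n$. The coordinates need not be principal. We distinguish three situations, each assumed on all of $Q$:

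- **(P)** $b_{zz}=b_{\theta z}=0$ and $b_{\theta\theta}\ne0$;
- **(H)** $\det b<0$ and $b_{\theta\theta}\ne0$;
- **(E)** $\det b>0$.

In principal coordinates these are the three cases of [1]. For $h\le\epsilon\le1$, put $E=(0,1)\times(0,\epsilon)$ and
$$\Omega=\{r(\xi)+tn(\xi):\ \xi\in E,\ -g_1(\xi)<t<g_2(\xi)\},$$
where (1.1) holds on $Q$. Let $V^{h,\epsilon}$ be the space of $u\in H^1(\Omega,\mathbb R^3)$ vanishing on the part of $\partial\Omega$ over $\partial E$. Throughout, $h<h_0$. The positive constants $h_0,\epsilon_0,c,C$ depend only on $r,Q,c_1,c_2$ unless stated otherwise.

A *positive self-stress* is a continuous field of positive definite symmetric matrices $\sigma^{ij}$ on $Q$ such that $\partial_i(\sigma^{ij}\partial_jr)=0$ in distributions.

**Theorem 2.1.** *For any mid-surface and all $\epsilon\in[h,1]$, one has $\mathcal R\le C\epsilon^2h^{-2}$. If $\epsilon\le\sqrt h$, then $\mathcal R\ge\mathcal K\ge c\epsilon^2h^{-2}$.*

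**Theorem 2.2 (Geometric rigidity).** *Let $\epsilon\in[\sqrt h,1]$ and $u\in V^{h,\epsilon}$.*

*(a) In case (P),*
$$\|\nabla u\|^2_{L^2(\Omega)}\le \frac{C\epsilon}{h^{3/2}}\,\mathcal D(u). \tag{2.1}$$

*(b) In case (H),*
$$\|\nabla u\|^2_{L^2(\Omega)}\le \frac{C\epsilon^{2/3}}{h^{4/3}}\,\mathcal D(u)+\frac C{h^5}\,\mathcal D(u)^2. \tag{2.2}$$
*The last term can be omitted if $\epsilon\le\epsilon_0$, or if a positive self-stress exists.*

*(c) In case (E),*
$$\|\nabla u\|^2_{L^2(\Omega)}\le \frac Ch\,\mathcal D(u)+\frac C{h^5}\,\mathcal D(u)^2. \tag{2.3}$$

*If $r\in C^5$, the coefficients of $\mathcal D(u)$ in (2.1)–(2.3) are optimal in $h$ and $\epsilon$.*

Applying these estimates to $su$ and letting $s\to0$ gives the Korn inequalities of [1], without the smallness assumption on $\epsilon$ made there in the elliptic case.

By (2.3), the constant $C/h$ is valid whenever $\mathcal D(u)\le h^4$. The next theorem shows that this threshold is sharp.

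**Theorem 2.3 (Loss of rigidity of elliptic domains).** *Assume (E). Let $\epsilon\in[\sqrt h,1]$ and $\Lambda=\epsilon^2/h$.*

*(a) For each $M\in[1,\Lambda^{3/2}]$ there is a nonzero $u\in V^{h,\epsilon}$ with*
$$\mathcal D(u)\le Mh^4,\qquad \|\nabla u\|^2_{L^2(\Omega)}\ge \frac{cM^{1/3}}h\,\mathcal D(u).$$
*In particular, $\mathcal R\ge c\,\epsilon h^{-3/2}$.*

*(b) For each $\nu>0$ there are $c_\nu,h_\nu>0$ such that*
$$\mathcal R\ge c_\nu h^{-1}\Lambda^{2/3-\nu}\qquad\text{whenever } h<h_\nu \text{ and } \epsilon\le h^{5/16}.$$

**Remark 2.4.** The upper bounds on $\mathcal R$ pass to subdomains of $E$ by extension by zero. The lower bounds only need a disc of radius comparable to $\epsilon$. A narrow strip along a fixed $C^3$ curve $z=z_1(\theta)$ that is nowhere asymptotic is reduced to our setting by the substitution $z\mapsto z-z_1(\theta)$.

## 3 Ansatz-free lower bounds

Unmarked norms are $L^2$ norms in the plane. For $v:Q\to\mathbb R^3$, the linear and nonlinear membrane strains are
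$$\gamma_{ij}(v)=\tfrac12(\partial_ir\cdot\partial_jv+\partial_jr\cdot\partial_iv),\qquad \Gamma_{ij}(v)=\gamma_{ij}(v)+\tfrac12\partial_iv\cdot\partial_jv .$$
Thus $2\Gamma(v)$ is the difference between the metrics induced by $r+v$ and by $r$.

### 3.1 Passage to the mid-surface

We use the theorem of Friesecke, James and Müller [7, 8]: *if $D\subset\mathbb R^3$ is a bounded Lipschitz domain and $y\in H^1(D,\mathbb R^3)$, then there is $R\in SO(3)$ with*
$$\|\nabla y-R\|_{L^2(D)}\le C_D\|\operatorname{dist}(\nabla y,SO(3))\|_{L^2(D)}.$$
*The constant is invariant under dilations and uniform over uniformly bi-Lipschitz equivalent domains.*

The next lemma uses the localization and truncation techniques of those papers. Set $E_j=(-jh,1+jh)\times(-jh,\epsilon+jh)$.

**Lemma 3.1.** *Let $u\in V^{h,\epsilon}$ and $\delta^2=\mathcal D(u)/h$. There is $v\in C_c^\infty(E_3,\mathbb R^3)$ such that*
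$$\|\Gamma(v)\|+h\|\nabla^2v\|\le C\delta,\qquad \|\nabla u\|^2_{L^2(\Omega)}\le Ch\big(\|\nabla v\|^2+\delta^2\big). \tag{3.1}$$

*Proof.* Extend $u$ by zero to the thin domain over $Q$. For $\xi$ near $\overline E$, let $\Omega_\xi$ be the part of that domain over the square with centre $\xi$ and side $2h$. Define
$$d(\xi)^2=h^{-3}\int_{\Omega_\xi}\operatorname{dist}^2(I+\nabla u,SO(3)),$$
and put $d=0$ elsewhere. Then $\|d\|\le C\delta$. By (1.1), the sets $h^{-1}\Omega_\xi$ are uniformly bi-Lipschitz equivalent to a cube. Hence there are rotations $R_\xi$ with
$$\int_{\Omega_\xi}|I+\nabla u-R_\xi|^2\le Ch^3d(\xi)^2. \tag{3.2}$$

Mollify $u$ in $\mathbb R^3$ at scale $ch$, with $c$ so small that $B(r(\xi),ch)\subset\Omega_\xi$. Call the result $\bar u$, and put $v^0=\bar u\circ r$ and $F=(\nabla\bar u)\circ r$. Both vanish outside $E_1$, and (3.2) gives
$$\nabla v^0=F\nabla r,\qquad |I+F-R_\xi|+h|\nabla F|\le Cd.$$
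Poincaré's inequality for $F$ then yields $\|\nabla^2v^0\|\le C\delta/h$.

The third column of a rotation is the cross product of the other two, so
$$|R_\xi-I|\le C|(R_\xi-I)\nabla r|\le C(|\nabla v^0|+d).$$
Integrating (3.2) in $\xi$, we obtain the second inequality in (3.1) with $v^0$ in place of $v$.

Next we truncate. Let $\mathcal M$ be the maximal operator and $O=\{\mathcal Md>1\}$, so that $|O|\le C\delta^2$. Since $|\nabla v^0|\le C(1+d)$, we have $\mathcal M|\nabla v^0|\le C$ off $O$. The pointwise Poincaré inequality shows that $v^0$ is $C$-Lipschitz on $O^c\cup E_1^c$. For a pair $\xi\notin O$, $\xi'\notin E_1$, one uses here that $v^0$ vanishes on a fixed fraction of $B(\xi,2|\xi-\xi'|)$.

Let $v^1$ be a $C$-Lipschitz extension of $v^0$ from this set. Then
$$\|\nabla v^1-\nabla v^0\|^2\le C\int_O(1+d^2)\le C\delta^2.$$
Let $v$ be the mollification of $v^1$ at scale $h$. Then $|\nabla v|\le C$ and
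$$\|\nabla v-\nabla v^0\|+h\|\nabla^2v\|\le C\|\nabla v^1-\nabla v^0\|+Ch\|\nabla^2v^0\|\le C\delta.$$
Finally, because $\nabla v$ is bounded,
$$|\Gamma(v)|\le C|\nabla r+\nabla v-R_\xi\nabla r|\le C(d+|\nabla v-\nabla v^0|).\qquad\square$$

For the rest of Section 3, $v$ and $\delta$ are as in the lemma, $\Gamma=\Gamma(v)$, and $G=\|\nabla v\|$. By (3.1) it suffices to estimate $G$.

### 3.2 The estimate in Theorem 2.1

Integration by parts gives
$$G^2\le\|v\|\,\|\Delta v\|\le C\|v\|\,\delta/h. \tag{3.3}$$
Poincaré's inequality in $z$ gives $\|v\|\le C\epsilon G$. Therefore
$$G\le C\epsilon\delta/h, \tag{3.4}$$
which proves $\mathcal R\le C\epsilon^2h^{-2}$.

More generally, (3.3) shows that for any $\ell>0$,
$$\|v\|\le C\Big(\ell G+\frac{\ell^2\delta}h\Big)\quad\Longrightarrow\quad G\le \frac{C\ell\delta}h. \tag{3.5}$$

### 3.3 The estimates in Theorem 2.2

**Zero Gaussian curvature.** Put $\ell=\epsilon^{1/2}h^{1/4}$, so that $\ell^4=\epsilon^2h$ and $\sqrt h\le\ell\le\epsilon$. To obtain (2.1) we prove the hypothesis of (3.5).

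We cut the strip into cells of length $\ell$. On a cell of high energy, the stretching of the rulings already gives the required bound. On a cell of low energy, it controls the quadratic terms of the strain.

Under (P) we have $n_z=0$ and $n_\theta\ne0$, and $r_z$ is orthogonal to both $n$ and $n_\theta$. Hence $r_z/|r_z|$ does not depend on $z$. Also $2r_{\theta z}=\alpha r_\theta+\beta r_z$ with $\alpha,\beta\in C^1$. Set
$$p=v\cdot r_z,\qquad q=v\cdot r_\theta,\qquad \omega=\exp\Big(-\int_0^z\alpha\,dz'\Big).$$
The definition of $\Gamma$ becomes
$$|r_z|\,\big(p/|r_z|\big)_z=\Gamma_{zz}-\tfrac12|v_z|^2, \tag{3.6}$$
$$(\omega q)_z=\omega\,(2\Gamma_{\theta z}-v_\theta\cdot v_z+\beta p-p_\theta), \tag{3.7}$$
$$(\omega q)_\theta=\omega\,(\Gamma_{\theta\theta}-\tfrac12|v_\theta|^2)+v\cdot(\omega r_\theta)_\theta. \tag{3.8}$$

Let $J=(-3h,\epsilon+3h)$, and let $I$ be a $\theta$-interval of length $\ell$. Write $\langle\cdot\rangle$ for the average over $I$, which is a function of $z$. Write $\langle\!\langle\cdot\rangle\!\rangle$ for the average over $I\times J$. Define
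$$m(z)^2=\langle h^{-2}|\Gamma|^2+|v_{\theta\theta}|^2\rangle,\qquad \mu^2=\langle\!\langle h^{-2}|\Gamma|^2+|v_{\theta\theta}|^2\rangle\!\rangle .$$
We claim that
$$\langle\!\langle|v|^2\rangle\!\rangle\le C\big(\ell^2\langle\!\langle|v_\theta|^2\rangle\!\rangle+\ell^4\mu^2\big). \tag{3.9}$$
Summing (3.9) over disjoint intervals $I$ and using (3.1) gives the hypothesis of (3.5). It therefore remains to prove the claim.

*Step 1: the rulings.* Divide (3.6) by $|r_z|$ and integrate in $z$. Since $p$ vanishes at both ends of $J$, we get for each $\theta$
$$\int_J|v_z|^2\,dz\le C\int_J|\Gamma|\,dz,\qquad\text{and then}\qquad \sup_J|p|\le C\int_J|\Gamma|\,dz.$$
Thus, for all $z$,
$$\langle\!\langle|v_z|^2\rangle\!\rangle\le Ch\mu,\qquad \langle|p|\rangle\le C\epsilon h\mu,\qquad \langle|v|^2\rangle\le C\epsilon^2h\mu=C\ell^4\mu. \tag{3.10}$$
If $\mu\ge1$, the last bound implies (3.9). From now on assume $\mu\le1$.

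*Step 2: the quadratic terms.* Interpolation on $I$ gives
$$\langle|v_\theta|^2\rangle\le C\big(\ell^{-2}\langle|v|^2\rangle+\ell^2\langle|v_{\theta\theta}|^2\rangle\big)\le C\ell^2(\mu+m^2). \tag{3.11}$$
Hence $\langle\!\langle|v_\theta|^2\rangle\!\rangle\le C\ell^2\mu$, and by (3.10),
$$\langle\!\langle|v_\theta||v_z|\rangle\!\rangle\le C\ell\sqrt h\,\mu=C\ell^3\mu/\epsilon.$$

*Step 3: the averages of $v$.* Let $\psi\in C_c^1(I)$ satisfy $|\psi|+\ell|\psi'|\le C$. Multiply (3.7) by $\psi$, integrate the term with $p_\theta$ by parts, and integrate in $z$. For every $z$ we find
$$|\langle\psi\omega q\rangle|\le C\epsilon\Big(h\mu+\frac{\ell^3\mu}\epsilon+\frac{\epsilon h\mu}\ell\Big)\le C\ell^3\mu. \tag{3.12}$$

Fix $\phi\ge0$ in $C_c^\infty(I)$ with $\langle\phi\rangle=1$ and $|\phi^{(k)}|\le C\ell^{-k}$ for $k\le2$. Consider the vector fields
$$N_1=r_z,\qquad N_2=\omega r_\theta,\qquad N_3=(\omega r_\theta)_\theta.$$
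We have
$$|\langle\phi\,v\cdot N_i\rangle|\le C\ell^2(\mu+m+m^2),\qquad i=1,2,3.$$
For $i=1$ this follows from (3.10), and for $i=2$ from (3.12). For $i=3$, test (3.8) with $\phi$, and use (3.12) with $\psi=\ell\phi'$, together with (3.11) and $h\le\ell^2$.

The fields $N_i$ are continuous on $Q$, and they form a basis because $b_{\theta\theta}\ne0$. As $\ell\le h^{1/4}$ is small, the vectors $\langle\phi N_i\rangle$ form a uniformly nondegenerate basis too. The oscillation of $v$ on $I$ is at most $\ell\langle|v_\theta|\rangle$. Consequently
$$\langle|v|^2\rangle^{1/2}\le C\ell\langle|v_\theta|^2\rangle^{1/2}+C\ell^2(\mu+m+m^2).$$

The term $m^2$ can be dropped. Where $m(z)\le1$ it is at most $m$. Where $m(z)>1$, (3.10) directly gives $\langle|v|^2\rangle^{1/2}\le C\ell^2\le C\ell^2m$. Squaring and averaging in $z$ proves (3.9), and with it (2.1). $\square$

**Negative Gaussian curvature.** The one-sided integration along asymptotic curves in Step 2, the passage from $L^1$ to $L^2$ in Step 3, and the use of a self-stress appear in [3]. We keep track of the width and also treat surfaces without a self-stress.

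The asymptotic directions are $X_\pm=\partial_z+\lambda_\pm\partial_\theta$, where $\lambda_\pm\in C^1$ and $\lambda_+-\lambda_-\ge c$. Extend $\lambda_\pm$ to the plane with the same gap and bounded $C^1$ norms. Label the integral curves of $X_\pm$ by the value $\xi_\pm$ of $\theta$ at $z=0$. Then
$$X_\pm\xi_\pm=0,\qquad c\le\partial_\theta\xi_\pm\le C,\qquad |X_\mp\xi_\pm|\ge c.$$

Put $U_\pm=v\cdot X_\pm r$, $U=(U_+,U_-)$, and $W=2b(X_+,X_-)\,v\cdot n$. Note that $|b(X_+,X_-)|\ge c$. The vectors $X_\pm X_\pm r$ are tangent to the surface, so
$$X_\pm U_\pm+\tfrac12|X_\pm v|^2=\Gamma(X_\pm,X_\pm)+\alpha_\pm U_\pm+\beta_\pm U_\mp, \tag{3.13}$$
$$X_+U_-+X_-U_++X_+v\cdot X_-v=2\Gamma(X_+,X_-)+W+O(|U|), \tag{3.14}$$
with bounded coefficients $\alpha_\pm,\beta_\pm$.

*Step 1: the normal component.* Let $\varphi_\ell\ge0$ be a mollifier at scale $\ell\le1$. By (3.13),
$$\big\||X_\pm v|^2*\varphi_\ell\big\|\le C(\delta+\|U\|/\ell).$$
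Since $2|X_+v\cdot X_-v|\le|X_+v|^2+|X_-v|^2$, equation (3.14) gives the same bound for $\|W*\varphi_\ell\|$. Also $\|W-W*\varphi_\ell\|\le C\ell\|\nabla W\|\le C\ell G$. Therefore
$$\|v\|\le C(\ell G+\delta+\|U\|/\ell),\qquad 0<\ell\le1. \tag{3.15}$$

Suppose we know that
$$\|U\|\le C\epsilon\delta. \tag{3.16}$$
Then (3.15) and (3.5), with $\ell=(\epsilon h)^{1/3}\le\epsilon$, give (2.2) without its last term.

*Step 2: the case $\epsilon\le\epsilon_0$.* By (3.13),
$$X_\pm U_\pm-\alpha_\pm U_\pm\le C(|\Gamma|+|U_\mp|).$$
Integrating this from one end of an integral curve bounds $U_\pm$ from above. Integrating from the other end bounds it from below. So the maximum $M_\pm(\xi)$ of $|U_\pm|$ on the curve $\{\xi_\pm=\xi\}$ satisfies
$$M_\pm(\xi)\le C\int_{\{\xi_\pm=\xi\}}(|\Gamma|+|U_\mp|)\,dz. \tag{3.17}$$
The variable $z$ ranges over an interval of length at most $7\epsilon$. Hence $\|U\|\le C\epsilon(\delta+\|U\|)$, which gives (3.16) for $\epsilon\le\epsilon_0$.

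*Step 3: the case $\epsilon>\epsilon_0$.* Gronwall's inequality for $\int(|U_+|+|U_-|)\,d\theta$, based on (3.13), gives $\|U\|_{L^1}\le C(\delta+G^2)$. By (3.17), $\int M_\pm\,d\xi$ obeys the same bound. Since $|X_\pm\xi_\mp|\ge c$,
$$\int_{\{\xi_\pm=\xi\}}|U_\mp|\,dz\le C\int M_\mp\,d\xi'.$$
Inserting this into (3.17), we obtain
$$\|U\|\le C(\delta+G^2).$$

If $G^2\le C\delta$, this is (3.16). That is always the situation when a positive self-stress exists, because then $\int\sigma^{ij}\partial_iv\cdot\partial_jv=2\int\sigma^{ij}\Gamma_{ij}$.

If $\delta<G^2\le1$, take $\ell=\sqrt G$ in (3.15). This gives $\|v\|\le CG^{3/2}$, and (3.3) yields $G\le C\delta^2/h^2$. If $G>1$, the same bound follows from (3.4). Since $h\cdot\delta^4/h^4=\mathcal D(u)^2/h^5$, we have proved (2.2). $\square$

**Positive Gaussian curvature.** We use Korn's inequality on an elliptic surface [4, Theorem 2.7-3]. It implies that *if $r$ is a $C^3$ embedding of $Q$ with positive Gaussian curvature, then $\|v\|\le C\|\gamma(v)\|$ for all $v\in H_0^1(Q,\mathbb R^3)$.*

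Together with Ladyzhenskaya's inequality, this gives
$$\|v\|\le C\big(\delta+\|\nabla v\|_{L^4}^2\big)\le C\big(\delta+G\|\nabla^2v\|\big)\le C(\delta+G\delta/h).$$
By (3.3), $G^2\le C(\delta^2/h+G\delta^2/h^2)$. Hence $G^2\le C(\delta^2/h+\delta^4/h^4)$, which proves (2.3). $\square$

## 4 Ansätze realizing the upper bounds

All our test fields come from the Kirchhoff extension of a displacement of the mid-surface. Put
$$\mathcal E(v)=\|\Gamma(v)\|^2+h^2\|\nabla^2v\|^2.$$

**Lemma 4.1.** *If $v\in C_c^2(E,\mathbb R^3)$ and $\|\nabla v\|_\infty\le c$, there is $u\in V^{h,\epsilon}$ with*
$$\mathcal D(u)\le Ch\,\mathcal E(v),\qquad \|\nabla u\|^2_{L^2(\Omega)}\ge ch\|\nabla v\|^2. \tag{4.1}$$
*For every nonzero $v\in C_c^2(E,\mathbb R^3)$,*
$$\mathcal K\ge\frac{c\|\nabla v\|^2}{\|\gamma(v)\|^2+h^2\|\nabla^2v\|^2}. \tag{4.2}$$

*Proof.* Let $\tilde n$ be the unit normal of $r+v$, and set $u(r+tn)=v+t(\tilde n-n)$. Let $P$ be the matrix sending $\partial_ir$ to $\partial_i(r+v)$ and $n$ to $\tilde n$. Then $\operatorname{dist}(P,SO(3))\le C|\Gamma(v)|$.

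The matrix $I+\nabla u-P$ annihilates $n$ and sends $\partial_ir+t\partial_in$ to $t(\partial_i\tilde n-P\partial_in)$. Its norm is therefore at most $Ch(|\nabla^2v|+|\nabla v|)$. Poincaré's inequality now gives the first bound in (4.1).

For the second, integrate $|\partial_iv+t\partial_i(\tilde n-n)|^2$ over $|t|<h$; the cross term vanishes. Finally, applying (4.1) to $sv$ and letting $s\to0$ gives (4.2). $\square$

The following fields are localized versions of those in [1, 9, 10, 18]. Let $\chi$ be a fixed smooth bump, rescaled to a disc of radius $\epsilon/4$ in $E$.

### 4.1 The regime $\epsilon\in[h,\sqrt h]$

Take $v=\chi n$. Then $|\gamma(v)|\le C\le Ch/\epsilon^2$, $|\nabla^2v|\le C/\epsilon^2$, and $\|\nabla v\|\ge c$. By (4.2), $\mathcal K\ge c\epsilon^2/h^2$. This completes the proof of Theorem 2.1.

### 4.2 The regime $\epsilon\in[\sqrt h,1]$

The same field on a disc of radius $\sqrt h/4$ gives $\mathcal K\ge c/h$. This settles optimality in case (E), and in all cases when $\Lambda$ is bounded. Assume now that $\Lambda$ is large. We use the notation of Section 3.3.

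In case (P), take $\ell=\epsilon^{1/2}h^{1/4}$ and
$$q=\ell\chi\sin(\theta/\ell),\qquad p=\ell^2(\chi_z-\alpha\chi)\cos(\theta/\ell).$$
Determine $v\cdot n$ from $\gamma_{\theta\theta}=0$. The linear parts of (3.6) and (3.7) give $|\gamma(v)|\le C\ell^2/\epsilon^2=Ch/\ell^2$.

In case (H), take $\ell=(\epsilon h)^{1/3}$ and
$$U_+=\ell\chi\sin(\xi_+/\ell),\qquad U_-=0.$$
Determine $v\cdot n$ from $\gamma(X_+,X_-)=0$. The linear part of (3.13) gives $|\gamma(v)|\le C\ell/\epsilon=Ch/\ell^2$.

In both cases $\ell/\epsilon$ is small. To leading order, $v\cdot n$ is a nonvanishing multiple of $\chi$ times a cosine of wavelength comparable to $\ell$. Thus $|\nabla^2v|\le C/\ell^2$ and $\|\nabla v\|\ge c\epsilon/\ell$. By (4.2), $\mathcal K\ge c\ell^2/h^2$. This completes the proof of Theorem 2.2.

## 5 Loss of rigidity of elliptic domains

Near the centre of the strip, write the surface as a graph $(x,f(x))$ over its tangent plane. Here $f\in C^3$, $f(0)=0$, $\nabla f(0)=0$ and $\nabla^2f\ge cI$. The part over $|x|<c\epsilon$ lies in the strip. Passing to the coordinates $x$ only changes the constants in (4.1).

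Both constructions round off a corner with the same family of profiles. Fix smooth even functions $Y_0,Y_1$ on $\mathbb R$ such that $|Y_0'|\le1$, $Y_0(T)=|T|$ for $|T|\ge\frac12$, and $Y_1\not\equiv0$ is supported in $|T|<\frac12$. Put $Z_\beta=Y_0+\beta Y_1$. The quadratic polynomial
$$\beta\mapsto\int\big((Z_\beta')^2-1\big)\,dT \tag{5.1}$$
is negative at $0$ and has a positive leading coefficient. It therefore has a simple root $\beta_0$.

### 5.1 Mirror dimples: proof of Theorem 2.3(a)

This is Pogorelov's mirror buckling [16], written so that the full nonlinear strain can be estimated.

For small $k\ge0$, the implicit function theorem gives a smooth function $\beta(k)$, with $\beta(0)=\beta_0$, such that
$$H(T,k)=\int_{-\infty}^T\frac{1-(Z')^2}{1+\sqrt{1+k(1-(Z')^2)}},\qquad Z=Z_{\beta(k)},$$
vanishes for $|T|\ge\frac12$. Note that
$$2H_T+kH_T^2+(Z')^2=1. \tag{5.2}$$

Let $2\sqrt h\le a\le c\epsilon$. Put $T=(f-a^2)/(a\sqrt h)$ and $k=|\nabla f|^2$, and define $v$ by
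$$(x,f)+v=\Big(x+a\sqrt h\,H(T,k)\nabla f,\ \ a^2+a\sqrt h\,Z_{\beta(k)}(T)\Big).$$
For $T\ge\frac12$ we have $v=0$. For $T\le-\frac12$ the deformed surface is the reflected cap $(x,2a^2-f)$, so there $\Gamma(v)=0$ and $|\nabla^2v|\le C$.

The layer $|T|<\frac12$ has area at most $Ca\sqrt h$. In it the deformed metric is
$$I+\big(2H_T+kH_T^2+(Z')^2\big)\nabla f\otimes\nabla f+O(a\sqrt h).$$
By (5.2), $|\Gamma(v)|\le Ca\sqrt h$ in the layer, and also $|\nabla^2v|\le Ca/\sqrt h$ there. Moreover $|\nabla v|\le Ca$ everywhere, and $|\nabla v|=2|\nabla f|$ on $\{f<a^2/2\}$. Lemma 4.1 thus gives $u$ with
$$\mathcal D(u)\le Ca^3h^{5/2},\qquad \|\nabla u\|^2_{L^2(\Omega)}\ge ca^4h.$$

Choose $a=c'M^{1/3}\sqrt h$ with a small constant $c'$. If $a\ge2\sqrt h$, the assertion follows. Otherwise $M$ is bounded, and a small multiple of the first field of Section 4.2 suffices. $\square$

### 5.2 Polygonal creases

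A straight fold in a flat sheet can be smoothed more cheaply than a curved one: its energy has the exponent $5/3$ of the minimal ridge [14, 5]. A related gain from breaking radial symmetry was found for indented cones in [6]. We show that a convex surface also admits straight folds.

We first work in the shallow shell approximation. For a planar field $U$ and a scalar function $w$, put
$$\mathcal G(U,w)=\operatorname{sym}\nabla U+\tfrac12\nabla w\otimes\nabla w-\tfrac12x\otimes x .$$
One has $\operatorname{curl}\operatorname{curl}\mathcal G=1-\det\nabla^2w$. Hence $\mathcal G=0$ is locally solvable for $U$ exactly when $\det\nabla^2w=1$.

From now on an integer $N\ge4$ is fixed, and constants may depend on it. For a small parameter $\eta$, the notation $X\lesssim Y$ means $X\le C|\log\eta|^CY$.

**Proposition 5.1.** *For all small $\eta$ and large $R$, there are $U\in C_c^\infty(B_{2R},\mathbb R^2)$ and $W\in C_c^\infty(B_{2R})$ such that*
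$$\|\nabla W\|\ge c,\qquad |\nabla U|+|\nabla W|\lesssim(1+|x|)^{-N},$$
$$\big\|\mathcal G\big(U,\tfrac12|x|^2+W\big)\big\|^2+\eta^2\|\nabla^2(U,W)\|^2\lesssim\eta^{5/3}+R^{2-2N}. \tag{5.3}$$

*Proof.* We build an exact solution of $\mathcal G=0$ that is singular along a regular $N$-gon, and then smooth it. Step 1 uses the holomorphic representation of solutions of $\det\nabla^2w=1$, which goes back to Jörgens [12], and harmonic maps with step boundary values [17]. Solutions like ours inside the polygon are known as surface tensions of dimer models [13].

*Step 1: a singular solution of $\det\nabla^2w=1$.* Identify $\mathbb R^2$ with $\mathbb C$ and define
$$A=\sum_{j\ge0}\frac{\zeta^{1\pm jN}}{1\pm jN},\qquad B=\sum_{j\ge1}\frac{\zeta^{\pm jN-1}}{1\mp jN},$$
with upper signs for $|\zeta|<1$ and lower signs for $|\zeta|>1$. Then
$$A'=\frac1{1-\zeta^{\pm N}},\qquad B'=-\zeta^{\pm N-2}A'. \tag{5.4}$$
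Since $|B'|<|A'|$, the harmonic map $x=A+\overline B$ is an orientation-preserving local diffeomorphism in each region.

From either side, its boundary values at $\zeta=e^{i\vartheta}$ are
$$\sum_{j\in\mathbb Z}\frac{e^{i(1+jN)\vartheta}}{1+jN}.$$
Differentiating, we see that this is a step function with jump $2\pi i\zeta_0/N$ at each $N$-th root of unity $\zeta_0$. Its values are the vertices of a regular $N$-gon $P$ centred at $0$.

As $|\zeta|\to1$, the images of the circles $|\zeta|=\text{const}$ converge to $\partial P$, traversed once. Also $x\sim\zeta$ at infinity. Counting preimages by winding numbers shows that $x$ maps the two regions diffeomorphically onto the interior and the exterior of $P$.

The form
$$(A-\overline B)\cdot dx=\tfrac12d(|A|^2-|B|^2)+\operatorname{Re}(A\,dB-B\,dA)$$
is closed. It has no period at infinity, because $A-\overline B=x+O(|x|^{-N-1})$. So there is a function $w$ on $\mathbb R^2\setminus\partial P$ with $\nabla w=A-\overline B$. The maps $A\pm\overline B$ have the same Jacobian, and therefore $\det\nabla^2w=1$. The function $w$ has the symmetries of $P$, and
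$$w=\tfrac12|x|^2+c_\infty+O(|x|^{-N})\qquad\text{as }|x|\to\infty, \tag{5.5}$$
with the corresponding bounds on derivatives.

*Step 2: the behaviour near $\partial P$.* The side corresponding to $\zeta=1$ is $\{x_1=x_1^0,\ |x_2|<\pi/N\}$. Use the coordinates $t=x_1-x_1^0$ and $s=x_2$, and put
$$\rho(s)=\cos(Ns/2),\qquad \lambda=|t|/\rho(s).$$

We have $x_1+iw_s=A+B$ and $w_t+is=A-B$. By (5.4), $A+B$ extends holomorphically to $\zeta=1$ from each side, with a real value and derivative $(N\mp2)/N\ne0$. On each side we may therefore use the conformal coordinate
$$\tau=\operatorname{sgn}(t)\,(t+iw_s)=\varrho e^{i\phi},\qquad |\phi|<\pi/2.$$
By (5.4) again,
$$w_t+is=\operatorname{sgn}(t)\tfrac2N\log\tau+F_\pm(\tau),$$
with $F_\pm$ holomorphic at $0$.

On $|\phi|=\pi/2$ we have $s=\operatorname{sgn}(t)\,2\phi/N$. Hence $\operatorname{Im}F_\pm$ vanishes there, and it equals $\varrho\cos\phi$ times a smooth function. It follows that
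$$\rho=(1+\varrho\,\Phi)\cos\phi,\qquad \lambda=\varrho/(1+\varrho\,\Phi),$$
with $\Phi$ smooth in $(\varrho,\phi)$. So $(\lambda,s)$ are smooth coordinates near $\{\varrho=0\}$, up to and including $|\phi|=\pi/2$.

In particular $w_s\to0$ as $t\to0$. By symmetry, the additive constants inside and outside $P$ can be chosen so that $w=0$ on $\partial P$. Integrating $w_t$, we obtain in a lens $\{|s|<\pi/N,\ \lambda\le\lambda_0\}$, with $\lambda_0\le\frac12$,
$$w=\tfrac2N|t|\log\lambda+k_1|t|+k_2t+\frac{t^2}\rho\,\Psi_\pm(\lambda,s). \tag{5.6}$$
Here $k_1,k_2$ are constants. The functions $\Psi_\pm$, one for each half of the lens, are smooth on $[0,\lambda_0]\times[-\pi/N,\pi/N]$.

Outside the $N$ lenses, $\zeta$ stays away from the roots of unity. There $A$ and $B$ are smooth up to the unit circle, and $x$ is constant on each arc of it. Both the Jacobian of $x$ and the distance $d$ from $x$ to the vertices are comparable to $\big||\zeta|-1\big|$ near the circle. Thus $\nabla_x$ is $\big||\zeta|-1\big|^{-1}$ times smooth vector fields tangent to the circle. Since $\nabla w$ is smooth in $\zeta$,
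$$|\nabla^kw|\le C_kd^{1-k}\qquad\text{near the vertices, outside the lenses.} \tag{5.7}$$

*Step 3: the in-plane field.* Solve $\mathcal G(U,w)=0$ inside and outside $P$. Outside, the prescribed symmetric gradient is $O(|x|^{-N})$ by (5.5). Hence the periods vanish, and there is a unique solution that is $O(|x|^{1-N})$. By uniqueness it is equivariant under the symmetries of $P$. Inside, we make $U$ equivariant by averaging.

We claim that the two solutions agree on $\partial P$. Denote components by superscripts, and let $U_0$ be the polynomial field
$$U_0^s=\tfrac16s^3+\tfrac12st^2,\qquad U_0^t=\tfrac16x_1^3+\tfrac12x_1^0s^2.$$
For any field $V$, the components of $\mathcal G(U_0+V,w)$ are
$$\mathcal G_{tt}=V^t_t+\tfrac12w_t^2,\qquad 2\mathcal G_{st}=V^s_t+V^t_s+w_sw_t,\qquad \mathcal G_{ss}=V^s_s+\tfrac12w_s^2+\tfrac12t^2. \tag{5.8}$$
In the lens, take
$$V^t=-\tfrac12\int_0^tw_t^2,\qquad V^s=-\int_0^t(V^t_s+w_sw_t).$$
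By (5.6),
$$|\partial_s^j\partial_t^kw|+|\partial_s^j\partial_t^kV^t|+\lambda^{-1}|\partial_s^j\partial_t^kV^s|\le C_{jk}\,|t|^{1-k}\rho^{-j}\log^2\lambda. \tag{5.9}$$

For this field $\mathcal G_{tt}=\mathcal G_{st}=0$, and so $\partial_t^2\mathcal G_{ss}=1-\det\nabla^2w=0$ for $t\ne0$. By (5.9), $\mathcal G_{ss}=o(t)$ as $t\to0$. Hence $\mathcal G_{ss}=0$ as well.

Therefore, on each half of the lens, $U-U_0-V$ is an infinitesimal rigid motion. The symmetry $s\mapsto-s$ forces it to be a translation normal to the side. So the jump of $U$ across each side is a constant normal vector.

Outside the lenses, (5.7) gives
$$|\nabla^2U|\le C/d,\qquad |\nabla U|\le C(1+|\log d|). \tag{5.10}$$
Thus the inner and outer solutions are each continuous up to the vertices. At a vertex the jump is normal to both adjacent sides, so it is zero. This proves the claim. After adding a constant to $U_0$, we have $U=U_0+V$ in the whole lens.

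*Step 4: smoothing the sides.* Let $K$ be a large constant. Where $\rho\ge K\eta$, put
$$\sigma=\eta^{1/3}\rho^{2/3},\qquad \lambda_*=\sigma/\rho\le K^{-1/3},\qquad \kappa=\tfrac2N\log\lambda_*,\qquad T=t/\sigma.$$
For $|T|\le1$, formula (5.6) reads
$$w=k_2t+\kappa\sigma\big(|T|+\kappa^{-1}\psi\big),\qquad \psi=\tfrac2N|T|\log|T|+k_1|T|+\lambda_*T^2\Psi_\pm(\lambda_*|T|,s).$$
The function $\psi$ and its derivatives $(\rho\partial_s)^j\psi$ at fixed $T$ are bounded in $H^1(-1,1)$. Their odd parts are $O(\lambda_*)$ in $W^{1,\infty}(-1,1)$.

Let $\chi_0$ be smooth and even, equal to $0$ near $0$ and to $1$ for $|T|\ge\frac12$. Define
$$\tilde w=k_2t+\kappa\sigma\big(Z_{\beta(s)}(T)+\kappa^{-1}\chi_0(T)\psi\big),$$
where $\beta(s)$ is chosen so that
$$\int_{-\sigma}^\sigma(\tilde w_t^2-w_t^2)\,dt=0. \tag{5.11}$$
After division by $\kappa^2\sigma$, this is a quadratic equation for $\beta$. Its coefficients differ from those of (5.1) by $O(1/|\kappa|)$. For large $K$ it therefore has a root near $\beta_0$, and all derivatives $(\rho\partial_s)^j\beta$ are bounded.

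Let $\Theta$ be smooth, equal to $0$ for $T\le-\frac12$ and to $1$ for $T\ge\frac12$. Put $\tilde V=V+\Xi$, where
$$\Xi^t=-\tfrac12\int_{-\sigma}^t(\tilde w_t^2-w_t^2),\qquad \Xi^s=-\int_{-\sigma}^tg+\Theta(T)\int_{-\sigma}^\sigma g,$$
$$g=\Xi^t_s+\tilde w_s\tilde w_t-w_sw_t .$$
By (5.11), $(\tilde V,\tilde w)=(V,w)$ for $|T|\ge\frac12$. The new strain $\tilde{\mathcal G}=\mathcal G(U_0+\tilde V,\tilde w)$ satisfies
$$\tilde{\mathcal G}_{tt}=0,\qquad 2\tilde{\mathcal G}_{st}=\sigma^{-1}\Theta'(T)\int_{-\sigma}^\sigma g\,dt.$$

The function $\tilde w$ is smooth. The field $\tilde V$ is recovered by integrating the first two relations in (5.8) from $t=-\sigma$, where (5.9) applies. Hence $\tilde V$ is smooth too, and for $|t|\le\sigma$,
$$|\partial_s^j\partial_t^k\tilde w|+|\partial_s^j\partial_t^k\tilde V^t|+\lambda_*^{-1}|\partial_s^j\partial_t^k\tilde V^s|\lesssim\sigma^{1-k}\rho^{-j}. \tag{5.12}$$
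By the third relation in (5.8), $|\tilde{\mathcal G}_{ss}|\lesssim\lambda_*^2$.

For $\tilde{\mathcal G}_{st}$ we use parity. The contributions of $k_2t$ to $g$ cancel, so we may take $k_2=0$. Write $w=w^e+w^o$ for the even and odd parts in $t$. Then
$$|w^e_t|\lesssim1+\big|\log|T|\big|,\qquad |w^e_s|+|w^o_t|\lesssim\lambda_*,\qquad |w^o_s|\lesssim\lambda_*^2.$$
The same bounds hold for $\tilde w$, and they persist after applying $\rho\partial_s$.

The even part of $w_sw_t$ is $w^e_sw^o_t+w^o_sw^e_t$, and similarly for $\tilde w$. By (5.11), the even part of $\Xi^t$ is $-\int_{-\sigma}^t(\tilde w^e_t\tilde w^o_t-w^e_tw^o_t)$. Only the even part of $g$ contributes to its integral, so $|\int g\,dt|\lesssim\sigma\lambda_*^2$. Thus $|\tilde{\mathcal G}_{st}|\lesssim\lambda_*^2$.

By (5.9) and (5.12), the second derivatives in the lens are $\lesssim1/\max(|t|,\sigma)$. Each lens therefore contributes to (5.3) an amount
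$$\lesssim\int\Big(\lambda_*^4\sigma+\frac{\eta^2}\sigma\Big)ds=2\eta^{5/3}\int\rho^{-2/3}ds\le C\eta^{5/3}.$$

*Step 5: the vertices and infinity.* Choose $K'$ so that the parts of the lenses with $\rho\le2K\eta$ lie within distance $K'\eta$ of the vertices. Near a vertex $x_*$, take the modified fields $w$ and $U-U(x_*)$. Multiply them by a cutoff equal to $0$ for $d\le K'\eta$ and to $1$ for $d\ge2K'\eta$.

By (5.7), (5.9), (5.10) and (5.12), the derivatives of order $k\le2$ of these fields are $\lesssim\eta^{1-k}$ on the annulus. So the discs contribute $\lesssim\eta^2$ to (5.3). Outside the discs and the lenses the strain is zero. There the second derivatives contribute $\lesssim\eta^2$, by (5.5), (5.7) and (5.10).

Finally, let $W$ be the modified $w$ minus $\frac12|x|^2+c_\infty$, and cut off $U$ and $W$ between the radii $R$ and $2R$. This creates a strain $O(R^{-N})$ and contributes $O(R^{2-2N})$. On a fixed annulus around $P$ we still have $\nabla W=-2\overline B\not\equiv0$, so $\|\nabla W\|\ge c$. $\square$

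### 5.3 Proof of Theorem 2.3(b)

By Section 4.2 we may assume that $\Lambda$ is large. With a small constant $c'$, choose
$$\eta=(c'\Lambda)^{-\frac{N-1}{N+1}},\qquad a=\sqrt{h/\eta},\qquad R=\eta^{-\frac1{N-1}}.$$
Then $a^2R^2=c'\epsilon^2$ and $R^{2-2N}=\eta^2$. Since $a\le\epsilon\le h^{5/16}$, we also have
$$a^2\le\eta^{5/3}. \tag{5.13}$$

Let $L=(\nabla^2f(0))^{1/2}$ and $X=Lx/a$. With $U,W$ from Proposition 5.1, put
$$v(x)=\big(a^3L\,U(X),\ a^2W(X)\big).$$
This field is supported in the strip. Moreover $|\nabla v|\lesssim a$, which tends to zero with $h$, so Lemma 4.1 applies.

Since $\nabla f=L^2x+O(|x|^2)$, we have
$$\Gamma(v)=a^2L\,\mathcal G(X)\,L+O\big(a^3|X|^2|\nabla W|+a^4|\nabla U|^2\big),$$
where $\mathcal G$ is the strain in (5.3). As $N\ge4$, Proposition 5.1 and (5.13) give
$$\mathcal E(v)\lesssim a^6\big(\eta^{5/3}+a^2\big)\le2a^6\eta^{5/3},\qquad \|\nabla v\|^2\ge ca^4.$$
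By (4.1),
$$\mathcal R\ge\frac{c}{a^2\eta^{5/3}|\log\eta|^C}\ge\frac{c}{h\,(\log\Lambda)^C}\,\Lambda^{\frac23\cdot\frac{N-1}{N+1}}.$$
Taking $N$ large in terms of $\nu$ completes the proof. $\square$
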